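\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{euscript}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{Prop}{Proposition}[section]
\newtheorem{Thm}[Prop]{Theorem}
\newtheorem{Lemma}[Prop]{Lemma}
\newtheorem{Cor}[Prop]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{Rmk}[Prop]{Remark}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\fib}{fib}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zt}{\mathbb{Z}_{(2)}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\S}{\mathbb{S}}
\renewcommand{\H}{\mathrm{H}}
\renewcommand{\L}{\mathrm{L}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\Ls}{\mathrm{L}^{\mathrm{s}}}
\newcommand{\Lq}{\mathrm{L}^{\mathrm{q}}}
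\newcommand{\Ln}{\mathrm{L}^{\mathrm{n}}}
\newcommand{\Lgs}{\mathrm{L}^{\mathrm{gs}}}
\newcommand{\LLL}{\mathscr{L}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\Dperf}{\mathscr{D}^{\mathrm{perf}}}
\newcommand{\Catp}{\mathrm{Cat}^{\mathrm{p}}_\infty}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\ko}{\mathrm{ko}}
\newcommand{\bu}{\mathrm{bu}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\gl}{\mathrm{gl}_1}
\newcommand{\Ct}{\mathrm{C}_2}
\newcommand{\hC}{\mathrm{hC}_2}
\newcommand{\tC}{\mathrm{tC}_2}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\lto}{\longrightarrow}

\begin{document}

\title{On the multiplicative structure of L-spectra of the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

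\begin{abstract}
We prove that the symmetric $\L$-spectrum of the integers is, as an $\E_\infty$-ring, a trivial square-zero extension of the $\L$-spectrum of the real numbers. This answers a question of Hebestreit, Land and Nikolaus in its strongest form. The splitting comes from the fact that $\pi_3(\S)$ has index two in $\K_3(\Z)$. We deduce that quadratic $\L$-theory is not a compact module over symmetric $\L$-theory, and we decide the existence of the corresponding ring maps for normal and genuine $\L$-theory.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article determines the symmetric $\L$-spectrum $\Ls(\Z)$, as an $\E_\infty$-ring, in terms of the $\L$-spectrum $\L(\R)$ of the real numbers. We first state this result and its consequences for the quadratic spectrum $\Lq(\Z)$. We then turn to the normal and genuine symmetric spectra $\Ln(\Z)$ and $\Lgs(\Z)$.

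\subsection{The symmetric and quadratic variants}
The spectrum $\Ls(\Z)$ is the ground ring of algebraic surgery. Oriented manifolds have fundamental classes in its homology theory, and it acts on the symmetric and quadratic $\L$-spectra of all rings with involution. Extension of scalars gives an $\E_\infty$-map $u\colon \Ls(\Z)\to\L(\R)$, which on homotopy rings is the projection
\[\Z[x^{\pm1},e]/(2e,e^2)\lto \Z[x^{\pm 1}],\qquad |x|=4,\ |e|=1.\]
It remembers the signature and forgets the de Rham invariant.

The underlying spectra have long been understood through the work of Sullivan and of Taylor and Williams \cite{TW}. Hebestreit, Land and Nikolaus \cite[Theorem A]{HLN} showed that $u$ has an $\E_1$-section, that $\Ls(\Z)\simeq\L(\R)\oplus(\L(\R)/2)[1]$ as an $\L(\R)$-module, and that $\Lq(\Z)$ is Anderson dual to $\Ls(\Z)$. In \cite[Section 1.3]{HLN} they ask whether $u$ is a split square-zero extension of $\E_k$-rings, for $1\leq k\leq\infty$, and they leave open whether their section refines even to an $\E_2$-map. More has since been learned about the ring $\L(\R)$ itself \cite{LNS,Ban}, but to our knowledge the question has remained open for every $k$. We answer it for all $k$ at once.

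\begin{introthm}\label{thmA}
There is a canonical equivalence
\[\Ls(\Z)\simeq \L(\R)\oplus(\L(\R)/2)[1]\]
of $\E_\infty$-rings over $\L(\R)$, where the right hand side is the trivial square-zero extension. In particular, $u$ has a canonical $\E_\infty$-section $s$. Any two $\E_1$-sections of $u$ are homotopic, so $s$ refines the section of \cite{HLN}.
\end{introthm}

We add a few remarks on the statement and its proof.
\begin{enumerate}
\item It follows that $\Ls(R)$ is naturally an $\E_\infty$-algebra over $\L(\R)$, and hence over $\ko$, for every commutative ring $R$. We make no uniqueness claim for $\E_\infty$-sections.
\item The section in \cite{HLN} is built from a presentation of $\L(\R)_{(2)}$ as a free $\E_1$-algebra. Ours comes from algebraic $\K$-theory with the $\Ct$-action given by duality. To first order, the maps $\S\to\ko$ and $\K(\Z)\to\ko$ are both square-zero extensions by $\H\Z[3]$. Since $\pi_3(\S)=\Z/24$, whereas $\K_3(\Z)=\Z/48$ by Lee and Szczarba \cite{LS}, the second extension is twice the first. It therefore becomes trivial under the $\Ct$-Tate construction. The other half of the proof shows that this first order approximation already detects the de Rham invariant.
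\item The approach is suggested by the $2$-adic description of $\K(\Z)$ through topological $\K$-theory \cite{Bok,RW}, by its hermitian version due to Berrick and Karoubi \cite{BK}, and by the $2$-adic identifications of $\Ls(\Z)$ and $\L(\R)$ with Tate spectra in \cite{CDHIII,LNS}. The proof does not use these results. A link between hermitian $\K$-theory and the order of $\K_3(\Z)$ goes back to Karoubi, who found the lower bound $48$.
\end{enumerate}

Two further questions in \cite{HLN} depend on understanding $\L(\R)$ as a module over $\Ls(\Z)$. The first, raised after Corollary 5.4 there, is whether $\Lq(\Z)$ is an invertible $\Ls(\Z)$-module, as its endomorphism ring suggests. The second, from Remark 5.9, concerns the Anderson dual $\I(u)\colon\L(\R)\to\Lq(\Z)$ of $u$. Theorem~\ref{thmA} lets us settle both.

\begin{introthm}\label{thmB}
The $\Ls(\Z)$-module $\Lq(\Z)$ is not compact, and in particular not invertible. The composite
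\[\L(\R)\xrightarrow{\I(u)}\Lq(\Z)\xrightarrow{\mathrm{sym}}\Ls(\Z)\xrightarrow{\ u\ }\L(\R)\]
is homotopic to multiplication by $8$ as a map of $\Ls(\Z)$-modules.
\end{introthm}

\subsection{The normal and genuine variants}
Write $\ell(\R)=\tau_{\geq0}\L(\R)$. The map $\Lgs(\Z)\to\Ls(\Z)$ is an equivalence on connective covers, so $s$ makes $\Lgs(\Z)$ an $\E_\infty$-algebra over $\ell(\R)$. By \cite[Theorem B]{HLN}, the torsion-free part of $\Lgs(\Z)$ is the $\ell(\R)$-module
\[\LLL=\ell(\R)/8\times_{\L(\R)/8}\L(\R).\]
This is a pullback of rings, since $\ell(\R)/8\simeq\ell(\R)_{(2)}\otimes_{\H\Z}\H\Z/8$. In \cite[Remark 6.8]{HLN} it is left open whether there are ring maps between $\LLL$ and $\Lgs(\Z)$, and whether $\H\Z\to\Ln(\Z)$ factors through $\H\Z/8$ as an $\E_1$-map.

\begin{introthm}\label{thmC}
There is a map $\L(\R)/8\to\Ln(\Z)$ of $\E_1$-algebras over $\L(\R)$. In particular, the $\E_1$-map $\H\Z\to\Ln(\Z)$ factors through $\H\Z/8$. There is also a map $\LLL\to\Lgs(\Z)$ of $\E_1$-algebras over $\ell(\R)$, and it has an $\LLL$-linear retraction. In the other direction, there is no map $\Lgs(\Z)\to\LLL$ even of homotopy ring spectra.
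\end{introthm}

Thus the section in Theorem~\ref{thmA} has a genuine analogue at the $\E_1$-level, but $\Lgs(\Z)$ is not a square-zero extension of $\LLL$. We do not address whether the maps in Theorem~\ref{thmC} can be made $\E_2$.

\subsection*{Organisation of the paper}
Sections~\ref{sec:sz} and~\ref{sec:L} collect what we need about square-zero extensions and $\L$-theory. Section~\ref{sec:K} contains the $\K$-theoretic calculations. Theorems~\ref{thmA}, \ref{thmB} and~\ref{thmC} are proved in Sections~\ref{sec:s}, \ref{sec:q} and~\ref{sec:g}, respectively.

\subsection*{Notation and Conventions}
Our notation follows \cite{HLN}, and we use the numbering of its arXiv version. In particular, $X[n]$ is the $n$-fold suspension of $X$, and $X/m$ is the cofibre of multiplication by $m$. Equivariant always refers to the $\infty$-category $\Sp^{\mathrm{B}\Ct}$ of spectra with $\Ct$-action. Unique means unique up to homotopy, and modules over $\E_1$-rings are left modules.

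\section{Recollections on square-zero extensions}\label{sec:sz}

Let $\C$ be $\Sp$ or $\Sp^{\mathrm{B}\Ct}$, and let $R\in\CAlg(\C)$. By \cite[Theorem 7.3.4.13]{HA}, spectrum objects in $\CAlg(\C)_{/R}$ are equivalent to $R$-modules in $\C$. The infinite loop object of a module $M$ is the \emph{trivial square-zero extension} $R\oplus M$. A \emph{derivation} is a section $d$ of $R\oplus M[1]\to R$. Together with the zero section it defines a square-zero extension $R^d\to R$, by the pullback
\[\begin{tikzcd}
R^d\ar[r]\ar[d] & R\ar[d,"0"]\\
R\ar[r,"d"] & R\oplus M[1].
\end{tikzcd}\]
The square shows that the fibre of $R^d\to R$ is $M$, with $R^d$ acting through $R$. For $d=0$ one has $R^d\simeq R\oplus M$.

\begin{Lemma}\label{approx}
Let $f\colon R'\to R$ be a map of connective $\E_\infty$-rings whose fibre $F$ is $n$-connective, with $n\geq1$. Then there are a derivation $d_f\colon R\to R\oplus\H\pi_n(F)[n+1]$ and a lift $R'\to R^{d_f}$ of $f$ which induces the truncation $F\to\tau_{\leq n}F$ on fibres over $R$. Both are natural in $f$.
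\end{Lemma}

\begin{proof}
The universal $R'$-linear derivation $R\to R\oplus L_{R/R'}$ defines a square-zero extension of $R$ under $R'$. Passing to fibres over $R$ gives a map $F[1]\to L_{R/R'}$. Its $R$-linear extension $R\otimes_{R'}F[1]\to L_{R/R'}$ has $(2n+2)$-connective fibre by \cite[Theorems 7.4.3.1 and 7.4.3.12]{HA}. As $\pi_0(f)$ is an isomorphism, we get $\tau_{\leq n+1}L_{R/R'}\simeq\H\pi_n(F)[n+1]$. Let $d_f$ be the composite of the universal derivation with this truncation.
\end{proof}

By naturality the lemma also applies to equivariant maps. The next observation is how we will split such extensions.

\begin{Lemma}\label{tate}
Let $R\in\CAlg(\Sp^{\mathrm{B}\Ct})$ and let $P\to M$ be an equivariant map of $R$-modules with $P^{\tC}\simeq0$. If an equivariant derivation $d\colon R\to R\oplus M[1]$ lifts to $R\oplus P[1]$, then the lift determines an equivalence
\[(R^d)^{\tC}\simeq R^{\tC}\oplus M^{\tC}\]
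of $\E_\infty$-rings over $R^{\tC}$, whose target is a trivial square-zero extension.
\end{Lemma}

\begin{proof}
The Tate construction is exact and lax symmetric monoidal \cite[Theorem I.3.1]{NS}. It therefore induces a functor
\[\CAlg(\Sp^{\mathrm{B}\Ct})_{/R}\lto\CAlg(\Sp)_{/R^{\tC}}\]
that preserves finite limits. Such a functor preserves spectrum objects, so $(R\oplus M)^{\tC}$ is a trivial square-zero extension with fibre $M^{\tC}$. Both $d$ and the zero section factor through $R\oplus P[1]$, which is sent to a terminal object. This gives a homotopy $d^{\tC}\simeq 0^{\tC}$ over $R^{\tC}$. Passing to pullbacks, we obtain $(R^d)^{\tC}\simeq(R\oplus M)^{\tC}$.
\end{proof}

\section{Recollections on L-theory}\label{sec:L}

We use the $\infty$-category $\Catp$ of Poincar\'e $\infty$-categories from \cite{CDHI}. For a commutative ring $R$, the category $\Dperf(R)$ with its symmetric Poincar\'e structure is an $\E_\infty$-algebra in $\Catp$, naturally in $R$, and its $\L$-spectrum is $\Ls(R)$. The duality of a Poincar\'e $\infty$-category $\C$ induces a $\Ct$-action on the connective $\K$-theory spectrum $\K(\C)$. The following transformation originates in work of Weiss and Williams \cite{WW}. It is constructed in this generality in \cite{CDHII}, and the multiplicative structures are those of \cite{CDHIV}; see also \cite[Section 3]{LNS}.

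\begin{Thm}[Calm\`es et al.]\label{Xi}
The functors $\L\colon\Catp\to\Sp$ and $\K\colon\Catp\to\Sp^{\mathrm{B}\Ct}$ are lax symmetric monoidal, and there is a lax symmetric monoidal transformation $\Xi\colon\L\Rightarrow\K^{\tC}$. The composite
\[\L_n(\C)\xrightarrow{\ \Xi\ }\pi_n\big(\K(\C)^{\tC}\big)\lto\widehat{\H}^{-n}(\Ct;\K_0(\C))\]
sends a Poincar\'e object to the class of its underlying object.
\end{Thm}

The last composite is the map familiar from the Ranicki--Rothenberg sequence. We also take from \cite{CDHIV} the $\E_\infty$-structures on the maps $\Lgs(\Z)\to\Ls(\Z)\to\Ln(\Z)$.

As in \cite[Section 3]{LNS}, we write $\ko$ as the geometric realisation of the simplicial spectrum $\K(C^0(\Delta^\bullet,\R))$. This makes $\ko$ an $\E_\infty$-ring with $\Ct$-action and gives equivariant $\E_\infty$-maps
\[\S\lto\K(\Z)\lto\K(\R)\lto\ko,\]
where $\S$ has the trivial action. Theorem~\ref{Xi} then yields a commutative square of $\E_\infty$-rings
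\begin{equation}\label{square}
\begin{tikzcd}
\Ls(\Z)\ar[r]\ar[d,"u"'] & (\K(\Z)_{(2)})^{\tC}\ar[d]\\
\L(\R)\ar[r] & (\ko_{(2)})^{\tC}.
\end{tikzcd}
\end{equation}
We put $\dR=\fib(u)$. Its homotopy groups are $\Z/2$ in degrees $1$ modulo $4$, and zero otherwise.

Recall that the Anderson dual $\I(X)=\map(X,\I(\S))$ comes with natural exact sequences
\[0\lto\Ext(\pi_{-n-1}X,\Z)\lto\pi_n\I(X)\lto\Hom(\pi_{-n}X,\Z)\lto0.\]
The following facts are not needed to construct the equivalence in Theorem~\ref{thmA}, but they enter the remaining proofs. All numbers in the statement refer to \cite{HLN}.

\begin{Thm}\label{facts}\leavevmode
\begin{enumerate}
\item There is an $\E_2$-map $\varphi\colon\H\Z\to\ell(\R)_{(2)}$. It exhibits $\L(\R)_{(2)}$ as the localisation at $2$ and $x$ of the free $\E_1$-$\H\Z$-algebra on $x$ \textup{(Corollaries 3.7 and 4.2)}.
\item Every $\L(\R)$-module is a sum of shifts of tensor products of $\L(\R)$ with Moore spectra \textup{(Remark 4.9)}.
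\item For every $\Ls(\Z)$-module $X$ one has $\map_{\Ls(\Z)}(X,\Lq(\Z))\simeq\I(X)$, and the endomorphism ring of $\Lq(\Z)$ is $\Ls(\Z)$ \textup{(Corollaries 5.2 and 5.4)}. The composite in Theorem~\ref{thmB} is multiplication by $8$ on $\pi_0$ \textup{(Proposition 5.8)}.
\item The groups $\Ln_n(\Z)$ are $\Z/8,\Z/2,0,\Z/2$ for $n\equiv0,1,2,3$ modulo $4$ \textup{(Proposition 3.3)}.
\item There is a fibre sequence $\Lq(\Z)\to\Lgs(\Z)\to\tau_{\geq-1}\Ln(\Z)$ of $\Lgs(\Z)$-modules, and $\Lgs(\Z)[x^{-1}]\simeq\Ls(\Z)$. The groups $\Lgs_{4k-1}(\Z)$ vanish. The map $\Lgs_{4k}(\Z)\to\Ls_{4k}(\Z)$ is bijective for $k\geq0$ and injective of index $8$ for $k<0$ \textup{(Theorem 6.1 and Corollary 6.2)}.
\item There is an equivalence $\Lgs(\Z)[4]\simeq\I(\Lgs(\Z))$ of $\Lgs(\Z)$-modules \textup{(Theorem 6.4)}.
\end{enumerate}
\end{Thm}

\section{The de Rham invariant and \texorpdfstring{$\K_3(\Z)$}{K3(Z)}}\label{sec:K}

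In this section, and in the proof of Theorem~\ref{main}, the sphere and all algebraic and topological $\K$-spectra are localised at $2$ without change of notation. We consider the spectra with $\Ct$-action
\[F_0=\fib(\S\to\ko)\qquad\text{and}\qquad F=\fib(\K(\Z)\to\ko).\]
We will use that $\K_n(\Z)$ is $\Zt,\Z/2,\Z/2,\Z/16$ for $n=0,1,2,3$ \cite{Mil,LS}, and that $\K_4(\Z)$ is torsion \cite{Bor}.

\begin{Prop}\label{index}
The spectra $F_0$ and $F$ are $3$-connective. The groups $\pi_3F_0$ and $\pi_3F$ are isomorphic to $\Zt$ with trivial action, and $\pi_3F_0\to\pi_3F$ is twice an isomorphism.
\end{Prop}

\begin{proof}
The unit $\S\to\ko$ is an isomorphism on $\pi_n$ for $n\leq2$. Comparing orders, so is $\K(\Z)\to\ko$. Since $\pi_3\ko=0$, both fibres are $3$-connective, and we get a diagram with exact rows
\[\begin{tikzcd}
0\ar[r] & \pi_4\ko\ar[r]\ar[d,equal] & \pi_3F_0\ar[r]\ar[d] & \pi_3\S=\Z/8\ar[r]\ar[d] & 0\\
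0\ar[r] & \pi_4\ko\ar[r] & \pi_3F\ar[r] & \K_3(\Z)=\Z/16\ar[r] & 0.
\end{tikzcd}\]
The middle groups are thus finitely generated $\Zt$-modules of rank one. The Hurewicz theorem gives $\pi_3F_0\cong\H_4(\ko;\Z)$. This module is cyclic, because $\H^*(\ko;\F_2)=\mathcal A/\mathcal A(\Sq^1,\Sq^2)$ is one-dimensional in degree $4$, where $\mathcal A$ is the Steenrod algebra \cite{Sto}. So $\pi_3F_0\cong\Zt$.

The middle vertical map is a rational isomorphism, hence injective. Therefore so is the right one, and $\pi_3F_0\subseteq\pi_3F$ is the preimage of the subgroup of index two in $\Z/16$. Any element of order two in $\pi_3F$ would lie in this preimage, which is torsion-free. So $\pi_3F\cong\Zt$, and $\pi_3F_0=2\pi_3F$. Finally, $\Ct$ acts on both groups by the same sign. This sign is $+1$, as the action on the quotient $\pi_3\S=\Z/8$ is trivial.
\end{proof}

In particular, $\tau_{\leq3}F\simeq\H\Zt[3]$ with the trivial action. Taking vertical fibres in \eqref{square}, we obtain a map
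\[\lambda\colon\dR\lto F^{\tC}\lto(\tau_{\leq3}F)^{\tC}.\]
The homotopy groups of the target are $\Z/2$ in odd degrees and zero in even degrees. The rest of the section proves the following.

\begin{Prop}\label{detect}
The map $\lambda$ is an isomorphism on $\pi_{-3}$.
\end{Prop}

Let $\T\subseteq\Dperf(\Z)$ be the full subcategory of complexes that become acyclic after inverting $2$, with the restricted symmetric Poincar\'e structure. Quillen's localisation and d\'evissage theorems \cite{QuiI} and his calculation of $\K(\F_2)$ \cite{QuiF} give a fibre sequence
\begin{equation}\label{loc}
\H\Zt\simeq\K(\T)\lto\K(\Z)\lto\K(\Z[\tfrac12]).
\end{equation}
The dual of the generator $\Z/2\in\T$ is $\Z/2[-1]$, so $\Ct$ acts on $\K_0(\T)$ by $-1$. The functor $\T\to\Dperf(\R)$ factors through the zero category. We therefore get a map $\L(\T)\to\dR$ and an equivariant map
\[\kappa\colon\K(\T)\lto F\lto\tau_{\leq3}F.\]
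By the naturality of $\Xi$ they fit into a commutative square
\begin{equation}\label{torsion}
\begin{tikzcd}
\L(\T)\ar[r]\ar[d,"\Xi"'] & \dR\ar[d,"\lambda"]\\
\K(\T)^{\tC}\ar[r,"{\kappa^{\tC}}"] & (\tau_{\leq3}F)^{\tC}.
\end{tikzcd}
\end{equation}

Recall that the group of homotopy classes of maps $\H\Zt\to\H\Zt[3]$ has order two. It is generated by the integral Bockstein of $\Sq^2$, whose reduction modulo $2$ is $\Sq^3\neq0$. This generator is also the first $k$-invariant of $\bu=\tau_{\geq2}\mathrm{KU}$.

\begin{Lemma}\label{nonnull}
The map of spectra underlying $\kappa$ is not null.
\end{Lemma}

\begin{proof}
Suppose that it is. The composite $\K(\T)\to\K(\Z)\to\tau_{\leq3}\K(\Z)$ factors through $\kappa$, so it is null too. By \eqref{loc}, the truncation map of $\K(\Z)$ then extends over $\K(\Z[\frac12])$. Together with the boundary map of \eqref{loc}, this extension gives an equivalence
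\[\tau_{\leq3}\K(\Z[\tfrac12])\simeq\tau_{\leq3}\K(\Z)\oplus\H\Zt[1].\]
On $\pi_1$ the boundary map is the $2$-adic valuation, so $\pi_1$ of the second summand is generated by one of the units $\pm2$. Each of these generates $\F_5^\times$. Reducing modulo $5$, we obtain a map
\[\H\Zt[1]\lto\tau_{[1,3]}\K(\F_5)\]
that is surjective on $\pi_1$. The homotopy groups of the target are $\Z/4,0,\Z/8$. Its $k$-invariant $\theta\colon\H\Z/4[1]\to\H\Z/8[4]$ thus vanishes after precomposition with a surjection $\Zt\to\Z/4$. Note that such a surjection is unique up to sign.

On the other hand, $\tau_{\geq1}\K(\F_5)$ is the fibre of $\psi^5-1\colon\bu\to\bu$; see \cite{QuiF}, and \cite[Chapter VIII]{May} for the statement about spectra. The boundary map $\bu[-1]\to\tau_{\geq1}\K(\F_5)$ is surjective on $\pi_1$ and $\pi_3$. By the naturality of $k$-invariants, the composite
\[\H\Zt[1]\lto\H\Z/4[1]\xrightarrow{\ \theta\ }\H\Z/8[4]\lto\H\F_2[4]\]
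is $\Sq^3\neq0$. This is a contradiction.
\end{proof}

\begin{Lemma}\label{steenrod}
The map $\kappa^{\tC}$ is non-zero on exactly one of $\pi_{-1}$ and $\pi_{-3}$.
\end{Lemma}

\begin{proof}
Write $X=\K(\T)$ and $\H^*(\mathrm{B}\Ct;\F_2)=\F_2[t]$. Equivariant maps from $X$ to shifts of $\H\F_2$ form the $\F_2[t]$-module $\H^*(X_{\hC};\F_2)$. Let $\rho$ be the class in degree $0$ given by reduction modulo $2$. The Steenrod operations on $\rho$ restrict to a spanning set of $\H^*(X;\F_2)=\mathcal A/\mathcal A\Sq^1$. So the homotopy orbit spectral sequence collapses, and $\H^*(X_{\hC};\F_2)$ is free over $\F_2[t]$ on a basis whose elements of degree at most $3$ are $\rho$, $\Sq^2\rho$ and $\Sq^3\rho$. By Lemma~\ref{nonnull}, the reduction of $\kappa$ modulo $2$ is
\[\bar\kappa=\Sq^3\rho+b\,t\,\Sq^2\rho+c\,t^3\rho\]
for some $b,c\in\F_2$. Since $\bar\kappa$ has an integral lift, $\Sq^1\bar\kappa=0$. For degree reasons $\Sq^1\rho$ is a multiple of $t\rho$, so
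\[\Sq^1\bar\kappa\equiv b\,(t^2\Sq^2\rho+t\,\Sq^3\rho)\pmod{t^4\rho}.\]
Hence $b=0$.

Now let $n>0$ be odd. For both $X$ and $\tau_{\leq3}F$, the map from homotopy fixed points to the Tate construction is an isomorphism on $\pi_{-n}$. The two groups are $\H^n(\Ct;\Z^{\mathrm{sgn}})$ and $\H^{n+3}(\Ct;\Z)$. Both have order two and are detected by reduction modulo $2$. View the generator of the first as an equivariant map $y\colon\S[-n]\to X$. Then $y^*\rho=t^n$, and so
\[y^*\bar\kappa=\Sq^3(t^n)+c\,t^{n+3}=\left(\binom n3+c\right)t^{n+3}.\]
The coefficient is $c$ for $n=1$ and $1+c$ for $n=3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{detect}]
We first check that the left vertical map in \eqref{torsion} is surjective on homotopy groups in odd degrees. For $C=\Z/2[m]$, the spectrum $\map_{\H\Z}(C\otimes_\Z C,\Z[2m+1])$ has no homotopy in positive degrees. Its $\pi_0$ is $\Z/2$, generated by a non-degenerate pairing. This pairing therefore lifts to the homotopy fixed points, and so $C$ represents an element of $\L_{-2m-1}(\T)$. Since $[C]$ generates $\K_0(\T)$, the last part of Theorem~\ref{Xi} gives the surjectivity.

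As $\pi_{-1}\dR=0$, the square \eqref{torsion} now shows that $\kappa^{\tC}$ vanishes on $\pi_{-1}$. By Lemma~\ref{steenrod} it is non-zero on $\pi_{-3}$. Using \eqref{torsion} again, $\pi_{-3}(\lambda)$ is a non-zero map between groups of order two.
\end{proof}

\section{The ring structure of \texorpdfstring{$\Ls(\Z)$}{Ls(Z)}}\label{sec:s}

In this section and the next we abbreviate
\[A=\Ls(\Z),\qquad B=\L(\R),\qquad M=(B/2)[1].\]

\begin{Thm}\label{main}
There is a canonical equivalence $A\simeq B\oplus M$ of $\E_\infty$-rings over $B$.
\end{Thm}

\begin{proof}
Put $\pi=\pi_3F$. Apply Lemma~\ref{approx} to the equivariant maps $\S\to\ko$ and $\K(\Z)\to\ko$. We get an equivariant derivation $d\colon\ko\to\ko\oplus\H\pi[4]$ and an equivariant $\E_\infty$-map $\K(\Z)\to\ko^d$ over $\ko$, which induces $F\to\tau_{\leq3}F$ on fibres. By naturality, $d$ factors through $\ko\oplus\H\pi_3(F_0)[4]$.

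By Proposition~\ref{index}, the map $\pi_3F_0\to\pi$ is $2\alpha$ for a unique isomorphism $\alpha$, and both groups carry the trivial action. It therefore factors equivariantly as
\[\pi_3F_0\xrightarrow{(\alpha,\alpha)}\pi\oplus\pi\xrightarrow{\ +\ }\pi,\]
where $\Ct$ interchanges the two summands. Equivariant $\ko$-modules concentrated in a single degree are the same as $\Zt[\Ct]$-modules, so this is a factorisation of equivariant $\ko$-modules. The middle term is induced, and hence its Tate construction vanishes. Lemma~\ref{tate} gives an equivalence
\[(\ko^d)^{\tC}\simeq\ko^{\tC}\oplus N,\qquad N=(\tau_{\leq3}F)^{\tC}.\]
From \eqref{square} we thus obtain an $\E_\infty$-map
\[A\lto B\times_{\ko^{\tC}}(\ko^d)^{\tC}\simeq B\oplus N\]
over $B$, where $N$ is a $B$-module by restriction. On fibres over $B$ it induces $\lambda$. As a map of fibres it is $A$-linear, and $x$ is invertible. So by Proposition~\ref{detect} it is an isomorphism in all degrees $1$ modulo $4$.

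The homotopy groups of $N$ are $\Z/2$ in odd degrees and zero in even degrees. The generators of $\pi_1N$ and $\pi_3N$ therefore extend uniquely to $B$-linear maps from $(B/2)[1]$ and $(B/2)[3]$. These give an equivalence $M\oplus(B/2)[3]\simeq N$. Projecting to the first summand, we get an $\E_\infty$-map
\[A\lto B\oplus N\lto B\oplus M\]
over $B$. The induced map $\dR\to M$ on fibres is an isomorphism on all homotopy groups, so the composite is an equivalence.
\end{proof}

We write $s\colon B\to A$ for the $\E_\infty$-map corresponding to the zero section.

\begin{Rmk}
The extension splits only after the Tate construction is applied. The map $\K(\Z)\to\ko$ has no section even as a map of spectra, since it is zero on $\pi_4$.
\end{Rmk}

The section in \cite[Corollary 4.3]{HLN} is characterised by being a map of $\H\Z$-algebras after localisation at $2$. This condition turns out to be automatic, which completes the proof of Theorem~\ref{thmA}.

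\begin{Prop}\label{unique}
The space of $\E_1$-sections of $u$ is connected.
\end{Prop}

\begin{proof}
For an $\E_1$-ring $R$ and a bimodule $X$, write $\HH(R;X)=\map_{R\otimes R^{\mathrm{op}}}(R,X)$. By Theorem~\ref{main}, the space in question is that of $\E_1$-derivations from $B$ to $M$. These are bimodule maps from $\fib(B\otimes B\to B)$ to $M$ \cite[Theorem 7.3.5.1]{HA}. The space is therefore the infinite loop space of the cofibre of $\HH(B;M)\to M$. Since $\pi_0M=0$, it suffices to show that $\pi_{-1}\HH(B;M)=0$.

Let $R$ be the free $\E_1$-$\H\Z$-algebra on $x$. By Theorem~\ref{facts}(1), $B_{(2)}$ is a localisation of both $B$ and $R$, and $M$ is a bimodule over it. Hence $\HH(B;M)\simeq\HH(R;M)$. The cofibre sequence of bimodules $(R\otimes_{\H\Z}R)[4]\to R\otimes_{\H\Z}R\to R$ gives an exact sequence
\[\pi_4\HH(\H\Z;M)\lto\pi_{-1}\HH(R;M)\lto\pi_{-1}\HH(\H\Z;M).\]
By B\"okstedt's calculation, see \cite{LiMa}, $\mathrm{THH}_*(\Z)$ is $\Z$ in degree $0$, is $\Z/k$ in degree $2k-1$, and vanishes otherwise. So $\HH(\H\Z;\H\F_2)\simeq\map_{\H\Z}(\mathrm{THH}(\Z),\H\F_2)$ has finite homotopy groups, concentrated in degrees $0$ and $1$ modulo $4$. The functor $\HH(\H\Z;-)$ preserves limits and coconnectivity, so we may compute with the Postnikov filtration of $M$, whose layers are the $\H\F_2[4k+1]$. It follows that $\pi_*\HH(\H\Z;M)$ is concentrated in degrees $1$ and $2$ modulo $4$. Both outer terms of the exact sequence therefore vanish.
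\end{proof}

\begin{Cor}
For every commutative ring $R$, the spectrum $\Ls(R)$ is naturally an $\E_\infty$-algebra over $\L(\R)$. The $\E_\infty$-map $\ko\to\L(\R)$ of \cite[Theorem A]{LNS} lifts to an $\E_\infty$-map $\ko\to\Ls(\Z)$.
\end{Cor}

\begin{proof}
Compose $s$ with $\Ls(\Z)\to\Ls(R)$ and with $\ko\to\L(\R)$, respectively.
\end{proof}

\section{The module structure of \texorpdfstring{$\Lq(\Z)$}{Lq(Z)}}\label{sec:q}

We regard $B$-modules as $A$-modules through $u$. By Theorem~\ref{main} there is then a fibre sequence of $A$-modules
\begin{equation}\label{Aseq}
M\lto A\xrightarrow{\ u\ }B.
\end{equation}
This suffices for the first half of Theorem~\ref{thmB}.

\begin{Thm}
The $A$-module $\Lq(\Z)$ is not compact.
\end{Thm}

\begin{proof}
Suppose that $Q=\Lq(\Z)$ is compact. Then it has a dual $Q^\vee$, and $Q^\vee\otimes_AQ\simeq\map_A(Q,Q)\simeq A$ by Theorem~\ref{facts}(3). So $Q$ is invertible. Hence $B\otimes_AQ$ is an invertible $B$-module. It is compact, so by Theorem~\ref{facts}(2) it is a finite sum of shifts of $B$ and of modules $B/m$ with $m\geq2$. Its ring of homotopy classes of endomorphisms is $\Z$, so it is a single shift $B[n]$. Now
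\[\map_A(B,A)\simeq\map_A(B\otimes_AQ,Q)\simeq\I(B[n])\]
has torsion-free homotopy groups. But \eqref{Aseq} provides an $A$-linear map $B[1]\to M\to A$. It is annihilated by $2$, and it is non-zero because it hits $e$. This is a contradiction.
\end{proof}

For the second half we need to describe $A$-linear maps between $B$-modules. For a $B$-module $X$ put
\[TX=M[1]\otimes_BX\simeq(X/2)[2].\]
Tensoring \eqref{Aseq} with $X$ over $B$, by means of $s$, gives a fibre sequence of $A$-modules
\begin{equation}\label{Xseq}
A\otimes_BX\lto X\xrightarrow{\ \partial\ }TX.
\end{equation}
It is natural for $B$-linear maps. After restriction along $s$ the first map has a section, so $\partial$ becomes null.

\begin{Lemma}\label{expansion}
For $B$-modules $X$ and $Y$ there is an isomorphism
\[\pi_0\map_A(X,Y)\cong\prod_{n\geq0}\pi_0\map_B(T^nX,Y),\qquad f\longmapsto(f_n)_{n\geq0},\]
such that $f_0$ is the restriction of $f$ along $s$, and $(\partial\circ f)_{n+1}=T(f_n)$.
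\end{Lemma}

\begin{proof}
From \eqref{Xseq} we get a fibre sequence
\[\map_A(TX,Y)\xrightarrow{\ \partial^*\ }\map_A(X,Y)\lto\map_B(X,Y).\]
The second map is restriction along $s$, and restriction along $u$ splits it. So $f=f_0+f'\partial$ for a unique $A$-linear map $f'$. Iterating, we get unique expansions
\[f=f_0+f_1\partial+\dots+f_n\partial^n+g\,\partial^{n+1}\]
in which the $f_i$ are $B$-linear and $g$ is $A$-linear. Since $\partial$ is zero on homotopy groups, $\colim_nT^nX\simeq0$. Thus $\map_A(X,Y)$ is the limit of the cofibres of the maps $(\partial^n)^*$. These cofibres have homotopy groups $\prod_{i<n}\pi_*\map_B(T^iX,Y)$, with surjective transition maps. This gives the isomorphism.

For the last formula, compose the expansion with $\partial$. Naturality gives $\partial f_i=T(f_i)\partial$. Moreover $(\partial g)_0=0$, so $\partial g=g'\partial$ for some $g'$. Hence $\partial f=\sum_{i\leq n}T(f_i)\partial^{i+1}+g'\partial^{n+2}$.
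\end{proof}

\begin{Thm}
The map $h=u\circ\mathrm{sym}\circ\I(u)\colon B\to B$ is $A$-linearly homotopic to $8$.
\end{Thm}

\begin{proof}
Put $f=h-8$. Then $f_0=0$ by Theorem~\ref{facts}(3). Since $h$ factors through $u$, we have $\partial h=0$. As $\pi_1(B/2)=0$, the identity of the $B$-module $B/2$ has order two, so also $8\partial=0$. Hence $\partial f=0$, and Lemma~\ref{expansion} gives $T(f_n)=0$ for all $n$.

We have $(B/2)/2\simeq B/2\oplus(B/2)[1]$, so for $n\geq1$ the module $T^nB$ is a finite sum of shifts of $B/2$. Up to periodicity, the only non-zero $B$-linear map from such a shift to $B$ is the boundary map $(B/2)[-1]\to B$. Modulo $2$ this map becomes a split surjection onto $B/2$, so $T$ does not annihilate it. Therefore $f_n=0$ for all $n$, and so $f=0$.
\end{proof}

\section{The ring structures of \texorpdfstring{$\Ln(\Z)$ and $\Lgs(\Z)$}{Ln(Z) and Lgs(Z)}}\label{sec:g}

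We abbreviate $\ell=\ell(\R)$. Base change along the $\E_2$-map $\varphi$ of Theorem~\ref{facts}(1) is monoidal. So $\ell/8=\ell_{(2)}\otimes_{\H\Z}\H\Z/8$ is an $\E_1$-algebra over $\ell$, and hence so are $\L(\R)/8=\L(\R)\otimes_\ell\ell/8$ and $\LLL$. These are the ring structures considered in \cite[Remark 6.8]{HLN}. Both maps in Theorem~\ref{thmC} come from the following criterion.

\begin{Prop}\label{criterion}
Let $R$ be a connective $\E_\infty$-algebra over $\ell$ with finite homotopy groups. Assume that $8=0$ in $\pi_0R$ and that $\pi_{4k+2}R=0$ for all $k$. Then there is a map $\ell/8\to R$ of $\E_1$-algebras over $\ell$.
\end{Prop}

We will present $\ell/8$ as a Thom spectrum over the circle; see \cite{AB,BSS} for this technique. The obstruction to the desired map is then a cohomology class of $\CP^\infty$, and we first show how to recognise that it vanishes.

Let $P=\Sigma^\infty\CP^\infty$. The spectrum $P[2]$ is the summand of $\Sigma^\infty(\CP^1\times\CP^\infty)$ that is annihilated by both projections. Restricting the multiplication of $\CP^\infty$ to it defines the Bott map $\beta\colon P[2]\to P$. On integral homology in degree $2k\geq4$ it is multiplication by $k$. By construction, $\delta\beta=0$ whenever $\delta\colon P\to E$ is adjoint to an H-map $\CP^\infty\to\Omega^\infty E$.

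\begin{Lemma}\label{primitive}
Let $R$ be as in Proposition~\ref{criterion} and let $\delta\colon P\to\gl(R)[2]$ be a map. If $\delta\beta=0$ and $\delta$ vanishes on the bottom cell, then $\delta=0$.
\end{Lemma}

\begin{proof}
Put $E=\gl(R)$. Let $Y$ be the cofibre of the map $\S[2]\oplus P[2]\to P$ given by the bottom cell and $\beta$. Thus there is a cofibre sequence
\[P\lto Y\xrightarrow{\ q\ }\Sigma^\infty_+\CP^\infty[3].\]
The integral homology of $Y$ is $\Z/k$ in degree $2k\geq2$ and zero otherwise. We show by induction on $n$ that $\delta$ factors as
\[P\lto Y\xrightarrow{\ \delta_n\ }(\tau_{\geq n}E)[2]\lto E[2].\]
By assumption $\delta$ extends over $Y$. As $Y$ is $4$-connective, this settles the cases $n\leq2$.

For $n\geq2$, the obstruction to lifting $\delta_n$ one step further lies in $\H^{n+2}(Y;\pi_nR)$. Since $\pi_nR$ is a $2$-group, this group vanishes unless $n+2\equiv0,1$ modulo $4$. In the first case $\pi_nR=0$. In the second case $n+2$ is odd, so the obstruction is pulled back along $q$ from a class $a\in\H^{n-1}(\CP^\infty;\pi_nR)$. Now $R$ is $2$-local, hence an $\H\Z$-module through $\varphi$. The space
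\[\Omega^{\infty+1}\tau_{\geq n}E\simeq\Omega^{\infty+1}\tau_{\geq n}R\]
is therefore a product of Eilenberg--Mac Lane spaces. So $a$ lifts to a map from $\CP^\infty$ to this space, that is, to a map $\tilde a\colon\Sigma^\infty_+\CP^\infty[3]\to(\tau_{\geq n}E)[2]$. The difference $\delta_n-\tilde aq$ has the same restriction to $P$ as $\delta_n$, and its obstruction vanishes. This completes the induction.

It follows that $\delta$ vanishes on every $\CP^m$. The groups $E^1(\CP^m)$ are finite, so the Milnor sequence gives $\delta=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{criterion}]
The homomorphism $\Z\to\Zt^\times$ sending $1$ to $9$ deloops to a loop map $S^1\to\mathrm{BGl}_1(\H\Zt)$. Its Thom spectrum is an $\E_1$-algebra over $\H\Zt$ whose underlying module is the cofibre of $9-1$, so it is $\H\Z/8$. Thom spectra commute with base change. Hence $\ell/8$ is the Thom spectrum of the loop map of
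\[\delta\colon\CP^\infty\xrightarrow{\ 9\ }\mathrm{B}^2\mathrm{Gl}_1(\H\Zt)\xrightarrow{\ \varphi\ }\mathrm{B}^2\mathrm{Gl}_1(\ell_{(2)}).\]
We regard $\delta$ as a map $P\to\gl(\ell_{(2)})[2]$ and claim that $\delta\beta=0$. Rationally, $\varphi$ is the unit $\H\Q\to\ell_\Q$, which is an $\E_\infty$-map. So the composite of $\delta$ with the map to $\mathrm{B}^2\mathrm{Gl}_1(\ell_\Q)$ is an H-map, and $\delta\beta$ becomes null in $\gl(\ell_\Q)[2]$. The fibre of $\gl(\ell_{(2)})[2]\to\gl(\ell_\Q)[2]$ has homotopy only in odd degrees, whereas $P[2]$ has only even cells. Every map from $P[2]$ to this fibre is therefore null, which proves the claim.

The image of $\delta$ in $\gl(R)[2]$ vanishes on the bottom cell, because $9=1$ in $\pi_0R$. By Lemma~\ref{primitive} it is null. A null-homotopy identifies the $\E_1$-$R$-algebra $R\otimes_\ell\ell/8$ with $R\otimes\Sigma^\infty_+S^1$. Composing with the augmentation of the latter gives the desired map
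\[\ell/8\lto R\otimes_\ell\ell/8\lto R.\qedhere\]
\end{proof}

\begin{Cor}
There is a map $\L(\R)/8\to\Ln(\Z)$ of $\E_1$-algebras over $\L(\R)$, and the $\E_1$-map $\H\Z\to\Ln(\Z)$ of \cite{HLN} factors through $\H\Z/8$.
\end{Cor}

\begin{proof}
Through $s$, the ring $\tau_{\geq0}\Ln(\Z)$ is an $\E_\infty$-algebra over $\ell$. Proposition~\ref{criterion} applies to it by Theorem~\ref{facts}(4), and inverting $x$ gives the first claim. The section of \cite{HLN} is $2$-locally a map under $\H\Z$, and it agrees with $s$ by Proposition~\ref{unique}. So the map $\H\Z\to\Ln(\Z)$ in question is the one induced by $s\varphi$. It factors as $\H\Z\to\H\Z/8\to\ell/8\to\Ln(\Z)$.
\end{proof}

We finish with the genuine spectrum, which we abbreviate to $G=\Lgs(\Z)$. The defining pullback identifies $\pi_*\LLL$ with the subring of $\Z[x^{\pm1}]$ spanned by the $x^k$ with $k\geq0$ and the $8x^k$ with $k<0$.

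\begin{Thm}
There is a map $j\colon\LLL\to G$ of $\E_1$-algebras over $\ell$ which has an $\LLL$-linear retraction.
\end{Thm}

\begin{proof}
Let $\widehat G$ be the $x$-adic completion of $G$. It is an $\E_\infty$-algebra over $G$, and $G$ is the pullback of $\widehat G\to\widehat G[x^{-1}]\leftarrow G[x^{-1}]$. Consider the fibre sequence in Theorem~\ref{facts}(5). On its first term $x$ acts invertibly, and its last term is bounded below and hence $x$-complete. Thus $\widehat G\simeq\tau_{\geq-1}\Ln(\Z)$. Proposition~\ref{criterion} applies to $\tau_{\geq0}\widehat G$ and gives a map $\ell/8\to\widehat G$. Inverting $x$, we get a commutative diagram of $\E_1$-algebras over $\ell$
\[\begin{tikzcd}
\ell/8\ar[r]\ar[d] & \L(\R)/8\ar[d] & \L(\R)\ar[l]\ar[d,"s"]\\
\widehat G\ar[r] & \widehat G[x^{-1}] & G[x^{-1}].\ar[l]
\end{tikzcd}\]
Let $j$ be the induced map on pullbacks.

By Theorem~\ref{facts}(5), the groups $\pi_{4k}\LLL$ and $\pi_{4k}G$ embed into $\Ls_{4k}(\Z)$ with the same image. So $j$ is an isomorphism in degrees divisible by $4$. Neither spectrum has homotopy in degrees $-1$ modulo $4$, so the same holds for $\I(j)$. With Theorem~\ref{facts}(6), we find that the $\LLL$-linear composite
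\[\LLL\xrightarrow{\ j\ }G\simeq\I(G)[-4]\xrightarrow{\ \I(j)\ }\I(\LLL)[-4]\]
is an isomorphism in degrees divisible by $4$. Its source and target have no other homotopy groups. It is therefore an equivalence, which provides the retraction.
\end{proof}

The same duality rules out a multiplicative map in the other direction, and this completes the proof of Theorem~\ref{thmC}.

\begin{Prop}
There is no map $G\to\LLL$ of homotopy ring spectra.
\end{Prop}

\begin{proof}
Suppose that $r$ is such a map. Let $y$ be the generator of $\pi_{-4}G$ with $xy=8$. Then $r(x)=mx$ and $r(y)=8nx^{-1}$ for integers $m,n$, and $mn=1$. So $r$ is an isomorphism on $\pi_{-4}$. Since $\pi_{-5}$ vanishes for both spectra, $\I(r)$ is an isomorphism on $\pi_4$.

The equivalence $G[4]\to\I(G)$ is $G$-linear. It is therefore adjoint to a pairing
\[G\otimes G\xrightarrow{\ \mu\ }G\xrightarrow{\ w\ }\I(\S)[-4],\]
where $\mu$ is the multiplication and $w\in\pi_4\I(G)$. By the above, $w=w'r$ for some $w'\in\pi_4\I(\LLL)$. As $r$ is multiplicative, the pairing factors through $r\otimes r$. Hence the equivalence $G[4]\to\I(G)$ factors through $r[4]$, and $r$ is injective on homotopy groups. This is impossible, since $\pi_1G=\Z/2$ and $\pi_1\LLL=0$.
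\end{proof}

\end{document}
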